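# Exact Law for Chirality-Induced Spin Separation in a Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact equation of motion for the separation of the spin components in a twisted one-dimensional Fermi gas. The effective spin-dependent force is a twist torque minus the time derivative of the total vector chirality, both fixed by the transverse spin texture. This law needs no moment closure and holds for the full many-body problem at any interaction strength, temperature, and twist. In kinetic theory, it gives a sharp ceiling on the mean separation and two-sided bounds in terms of the Ramsey contrast. For weak twist, we find the mean separation in closed form to all orders in the interaction. We also prove that strong exchange makes the spin components bounce, while weak exchange lets them pass through one another.

---

Chirality-induced spin selectivity offers a way to generate spin currents without magnetic contacts, but quantitative relations between the handedness of a medium and the resulting spin flow are scarce [1]. Ultracold Fermi gases are a natural place to seek them. Royse and Thomas [2] recently twisted the spins of a weakly interacting $^6$Li cloud with a displaced magnetic bowl. The two spin components separated and then either bounced or passed through one another. These authors showed that the motion obeys a driven oscillator equation. Their driving force involves the transverse spin current, which they compute numerically with a thermal closure for the momentum flux. As they note, this closure is not obviously valid in a nearly collisionless gas.

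Other treatments of trapped gases in inhomogeneous fields are numerical or apply in particular limits. These include mean field studies of spin segregation [3,4], variational and energy-lattice models for weak interactions [5,6], and spin chains for very strong interactions [7]. In the hydrodynamic regime, Ragan and Baggett [8] found the long-lived spin profile produced by a small gradient, and gradient-stabilized domains have been observed [9].

We show that the spin current can be eliminated from the driving force exactly. The tool is a nonlocal charge of the type introduced by Lüscher [10], known to generate a Yangian symmetry of the *untrapped* contact-interacting gas [11]. The trap and the twist break this symmetry in a simple way, and the broken conservation law controls the spin separation.

Consider $N$ atoms of mass $m$ in a harmonic trap of frequency $\omega_0$, with contact coupling $g$. The spins precess about $z$ at a rate $\Omega(x)$. For the magnetic bowl of ref. [2],

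$$\Omega(x)=\Omega_0\frac{(x-x_{os})^2}{\sigma_x^2},\qquad \Gamma\equiv\partial_x\Omega(0)=-\frac{2\Omega_0x_{os}}{\sigma_x^2},$$

where $x_{os}$ is the offset and $\sigma_x$ is the $1/e$ cloud radius. A $\pi/2$ pulse polarizes a stationary cloud along $x$ at $t=0$. With spin density $\mathbf s$ and spin current $\mathbf J$, the half-separation $X=(\langle x\rangle_\uparrow-\langle x\rangle_\downarrow)/2=(2/N)\int dx\,x\,s_z$ obeys, in the model of ref. [2],

$$\ddot X+\omega_0^2X=-\frac{4g}{\hbar N}\int dx\,(\mathbf s\times\mathbf J)_z. \tag{1}$$

We treat three descriptions, specified in the Supplemental Material, where all results are derived:

- **Model I:** the closed mean field equations of ref. [2].
- **Model II:** the collisionless kinetic equation, with no closure.
- **Model III:** the $N$-body Schrödinger equation in one dimension.

We define the total vector chirality $C$ and the twist torque $G$ by

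$$C=\frac{2g}{\hbar N}\iint_{x<x'}[\mathbf s(x)\times\mathbf s(x')]_z,\qquad 
G=\frac{2g}{\hbar N}\iint_{x<x'}[\Omega(x')-\Omega(x)]\,\mathbf s_\perp(x)\cdot\mathbf s_\perp(x'). \tag{2}$$

In model III, these are expectation values of the corresponding sums over pairs of atoms. Our main result is

$$\boxed{\;\ddot X+\omega_0^2X=G-\dot C-\frac{\hbar}{2m}\langle\partial_x\Omega\rangle\;} \tag{3}$$

The last term is the small Stern–Gerlach force, which is present in model III and dropped in models I and II. Eq. (3) holds for any initial state, any $g$, and any $\Omega(x,t)$.

The chirality enters only as a time derivative, so it cannot shift the center of oscillation. That shift is set by the torque. With a bar denoting the long-time average, and omitting the Stern–Gerlach term,

$$\omega_0^2\,\overline X=\overline G=\frac{2g}{\hbar N}\int dy\;\overline{\partial_y\Omega\;\mathbf S_<(y)\cdot\mathbf S_>(y)}. \tag{4}$$

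Here $\mathbf S_<(y)$ and $\mathbf S_>(y)$ are the total transverse spins to the left and right of $y$. The offset responsible for bouncing therefore measures the coherence between the two sides of the cloud.

Eq. (4) limits the attainable selectivity. Let $\gamma=gN/\hbar$, and let $\ell=\langle|x-x'|\rangle$ be the mean distance between two atoms. In model II, for any twist profile,

$$|\overline X|\le\frac{|\gamma|}{4\omega_0^2}\,\overline{\langle|\Omega(x)-\Omega(x')|\rangle}. \tag{5}$$

For a linear twist, $\Omega=\Gamma x$, the right side is $|X_0|$, where

$$X_0\equiv\frac{\gamma\,\ell\,\Gamma}{4\omega_0^2}. \tag{6}$$

No time-dependent protocol with $|\partial_x\Omega|\le|\Gamma|$ can exceed this mean separation.

The fraction of the ceiling that is reached is bracketed by the Ramsey contrast $c=(2/N)|\int dx\,\mathbf s_\perp|$. For a linear twist of any strength and a cloud confined to $|x|\le R$,

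$$1-\frac{2R}{\ell}\left(1-\overline{c^2}\right)\;\le\;\frac{\overline X}{X_0}\;\le\;\frac R\ell\,\overline{c^2}. \tag{7}$$

High contrast forces an offset with the sign of $X_0$, and vanishing contrast forbids one. Eq. (S9) gives a version that allows thermal tails.

For weak twist, the torque can be evaluated exactly. To first order in $\Omega_0$, in all three models and for every $g$,

$$\overline X=X_0-\frac{\hbar\Gamma}{2m\omega_0^2},\qquad 
|X(t)-\overline X|\le B\equiv\frac{|\Gamma|}{\omega_0^2}\sqrt{\langle x^2\rangle\left(\omega_0^2\langle x^2\rangle+\frac{\gamma^2}{12}\right)} \tag{8}$$

at all times. The $\hbar/m$ term again belongs to model III only, and $\ell$ and $\langle x^2\rangle$ refer to the initial cloud. The mean separation is thus *exactly linear* in $g$, from the ideal gas to arbitrarily strong coupling, for any atom number and temperature.

For a gaussian cloud with peak density $\bar n_0$ and mean field frequency $\Omega_{MF}=g\bar n_0/\hbar$,

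$$X_0=-\frac{\Omega_{MF}\,\Omega_0}{\sqrt2\,\omega_0^2}\,x_{os},\qquad \frac{B}{|X_0|}=\sqrt{\frac\pi3+\frac{2\omega_0^2}{\Omega_{MF}^2}}. \tag{9}$$

The directions of motion agree with those observed in ref. [2]. This value of $X_0$ also follows from the hydrodynamic profile of ref. [8]. Eq. (8) shows that it requires neither collisions nor a closure, and extends it to the many-body problem.

Eq. (8) proves the bouncing. The centers of mass can overshoot to the wrong side by at most $B-|X_0|$. This is less than $7\%$ of the mean separation for $|\Omega_{MF}|\ge5\,\omega_0$. At strong exchange, the bound tends to $2.3\%$ for a gaussian cloud and to $0.2\%$ for a large zero-temperature one-dimensional cloud. For weak exchange, models I and II instead give, at fixed $t$,

$$X(t)=X_0\left[1-\cos\omega_0t-\tfrac12\,\omega_0t\,\sin\omega_0t\right]+O(g^2). \tag{10}$$

This reaches $-2.9\,X_0$ at $\omega_0t=5\pi/2$, so the components pass through one another.

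These conclusions survive beyond linear response. Take model II with $\Omega=\Gamma x$ and orbits confined to $|x|\le R$. Define

$$V^2=\omega_0^2\langle x^2\rangle+\frac{\gamma^2}{4},\qquad \epsilon=\frac{|\Gamma|V}{\omega_0^2},\qquad \lambda=\frac{\Gamma^2R\,(\omega_0R+|\gamma|)}{2\omega_0^2}.$$

Then the full nonlinear solution obeys

$$|X(t)-X_0|^2\le B^2\left\{1+6\left[(1+2\epsilon^2)e^{2\lambda t}-1\right]\right\}, \tag{11}$$

$$\left|\frac1\tau\int_0^\tau\! dt\,X-X_0\right|\le\frac{8R}{\ell}\,\epsilon^2e^{2\lambda\tau}|X_0|+\frac{2V\epsilon\,e^{\lambda\tau}}{\omega_0^2\,\tau}. \tag{12}$$

For small $\epsilon$, the envelope persists for $t\ll1/\lambda\propto\Gamma^{-2}$. The average over a window $\tau=1/\lambda$ equals $X_0[1+O(\Gamma^2)]$ at any fixed $g\ne0$. In this sense the ceiling (5) is sharp.

The results are exact within the three models. Model II also describes a three-dimensional gas that is uniform across a hard-walled tube, as in ref. [12]. For harmonic transverse confinement, we rely on the same one-dimensional approximation as ref. [2]. The published runs lie beyond the weak-twist regime (Table I), so eqs. (3)–(5) are the statements relevant to them. We do not obtain the full waveform at strong twist.

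In summary, the force that drives chirality-induced spin currents is determined exactly by the transverse spin texture. This replaces a closure-dependent numerical force by a many-body identity. It also bounds the spin selectivity and, at weak twist, explains the change from passing through to bouncing. Since $C$ and $G$ can be obtained from spatially resolved Ramsey images in the mean field regime, eq. (3) can be tested without measuring a spin current.

---

## Supplemental Material

Here we specify the models, derive eq. (3), and prove the bounds on the center of mass motion. We then evaluate the results for the parameters of ref. [2].

### 1. Models of a Twisted Fermi Gas

In model II, the total phase space density $f_0(x,v)$ is a fixed function of the energy, with $n(x)=\int dv\,f_0$ and $N=\int dx\,n$. The Bloch vector $\mathbf u(x,v,t)$ obeys the collisionless kinetic equation [3,4]

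$$(\partial_t+v\,\partial_x-\omega_0^2x\,\partial_v)\,\mathbf u=\left[\Omega\,\hat{\mathbf z}-\frac{2g}{\hbar}\,\mathbf s\right]\times\mathbf u, \tag{S1}$$

which preserves $|\mathbf u|=1$. Here $(\mathbf s,\mathbf J,\boldsymbol\Pi)=\frac12\int dv\,(1,v,v^2)f_0\mathbf u$. For a three-dimensional cloud, $g=4\pi\hbar^2a_s/m$ and $n$ is the transversely averaged density. The first two moments of eq. (S1) are

$$\dot{\mathbf s}+\partial_x\mathbf J=\Omega\,\hat{\mathbf z}\times\mathbf s,\qquad 
\dot{\mathbf J}+\partial_x\boldsymbol\Pi+\omega_0^2x\,\mathbf s=\Omega\,\hat{\mathbf z}\times\mathbf J-\frac{2g}{\hbar}\,\mathbf s\times\mathbf J. \tag{S2}$$

Model I is eq. (S2) with $\boldsymbol\Pi=(k_BT/m)\,\mathbf s$ and a gaussian $n$. We consider classical solutions that decay at large $|x|$.

Model III describes spin-1/2 fermions with the Hamiltonian

$$H=\sum_k\left[\frac{p_k^2}{2m}+\frac{m\omega_0^2x_k^2}{2}+\hbar\,\Omega(x_k)\,s_k^z\right]+g\sum_{k<l}\delta(x_k-x_l). \tag{S3}$$

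Here $X=2\langle D\rangle/N$ with $D=\sum_kx_ks_k^z$, and $\ell=N^{-2}\sum_{k\neq l}\langle|x_k-x_l|\rangle$.

### 2. Chirality Law

#### a. Mean Field Equations

Let $\mathbf K=\iint_{x<x'}\mathbf s\times\mathbf s'$, where $\mathbf s'=\mathbf s(x')$. The current terms in $\dot{\mathbf K}$ can be integrated explicitly:

$$-\iint_{x<x'}\left[\partial_x\mathbf J\times\mathbf s'+\mathbf s\times\partial_{x'}\mathbf J'\right]=-\int dx\,\mathbf J\times\mathbf s+\int dx\,\mathbf s\times\mathbf J=2\int dx\,\mathbf s\times\mathbf J.$$

This cancels the exchange term in the time derivative of

$$\mathbf q=\frac2N\left[\int dx\,\mathbf J+\frac g\hbar\,\mathbf K\right].$$

The flux $\partial_x\boldsymbol\Pi$ integrates to zero whatever its form. Hence

$$\dot{\mathbf q}=\frac2N\int dx\left[\Omega\,\hat{\mathbf z}\times\mathbf J-\omega_0^2x\,\mathbf s\right]+\frac{2g}{\hbar N}\iint_{x<x'}\left[\Omega(x)(\hat{\mathbf z}\times\mathbf s)\times\mathbf s'+\Omega(x')\,\mathbf s\times(\hat{\mathbf z}\times\mathbf s')\right]. \tag{S4}$$

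The $z$ components of the two triple products are $-\mathbf s_\perp\cdot\mathbf s'_\perp$ and $+\mathbf s_\perp\cdot\mathbf s'_\perp$. The continuity equation gives $q_z=\dot X+C$. The $z$ component of eq. (S4) is then $\dot q_z=-\omega_0^2X+G$, which is eq. (3).

#### b. Heisenberg Equations

We represent the state in the ordered sector $x_1<\dots<x_N$. Near the face $r=x_{i+1}-x_i=0$, let $P$ exchange spins $i$ and $i+1$. Split $\psi=\psi_t+\psi_s$ into its triplet ($P=1$) and singlet ($P=-1$) parts. Fermi statistics and the contact interaction require

$$\psi_t=0,\qquad(\partial_r-\kappa)\,\psi_s=0\qquad\text{at } r=0, \tag{S5}$$

where $\kappa=mg/2\hbar^2$ and $\partial_r=(\partial_{i+1}-\partial_i)/2$. Define

$$Q=\sum_kp_ks_k^z+\frac{mg}{\hbar}\sum_{k<l}(\mathbf s_k\times\mathbf s_l)^z. \tag{S6}$$

This is the Yangian generator, which commutes with $H$ when $\omega_0=\Omega=0$ [11]. We verify this to fix its normalization.

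Inside the sector, $Q$ commutes with the kinetic energy, so only the conditions (S5) need checking. Let $\Delta=s^z_{i+1}-s^z_i$, which anticommutes with $P$. Using $(\mathbf s_i\times\mathbf s_{i+1})^z=-\frac i2\Delta P$, we find

$$Q=Q_\parallel-i\hbar\,\Delta\,(\partial_r+\kappa P).$$

The part $Q_\parallel$ contains only tangential derivatives, and it involves the two spins only through $\mathbf s_i+\mathbf s_{i+1}$. It therefore preserves eq. (S5).

The remaining part of $Q\psi$ has the triplet component $-i\hbar\Delta(\partial_r-\kappa)\psi_s$, which vanishes on the face. Its singlet component is $\chi=-i\hbar\Delta(\partial_r+\kappa)\psi_t$, so

$$(\partial_r-\kappa)\chi=-i\hbar\,\Delta\,(\partial_r^2-\kappa^2)\,\psi_t.$$

The Bethe eigenfunctions of the untrapped gas are finite sums of exponentials in the sector. For these, $\psi_t$ vanishes on the face, and the Schrödinger equation then forces $\partial_r^2\psi_t=0$ there. Thus $Q\psi$ obeys eq. (S5), as required.

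Only the one-body potentials can therefore change $Q$. They are symmetric under $P$ on each face and produce no boundary terms. We use $(\mathbf s_k\times\mathbf s_l)^z=\frac i2(s_k^+s_l^--s_k^-s_l^+)$, $[s^z,s^\pm]=\pm s^\pm$, and $(s^z)^2=1/4$ to obtain

$$\frac i\hbar[H,Q]=-m\omega_0^2D-\frac\hbar4\sum_k\partial_x\Omega(x_k)+\frac{mg}{\hbar}\sum_{k<l}[\Omega(x_l)-\Omega(x_k)]\,\mathbf s_{k\perp}\cdot\mathbf s_{l\perp}. \tag{S7}$$

Since $m\dot D=\sum_kp_ks_k^z$, we have $2\langle Q\rangle/(mN)=\dot X+C$. The expectation value of eq. (S7) is eq. (3). For $g=0$, it reproduces the static mechanical displacement given in ref. [2].

### 3. Mean Separation

Integrating eq. (3) over a window $\tau$ leaves the boundary term $[\dot X+C]_0^\tau/\tau$. This vanishes as $\tau\to\infty$, because $\dot X$ and $C$ are bounded:

- In model I, the bound follows from conservation of $\int dx\,(\mathbf s^2+m\mathbf J^2/k_BT)/n$.
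- In model II, it follows from $|\mathbf u|=1$.
- In model III with a static twist, $C$ is a bounded operator and energy conservation bounds $\dot X$.

Writing $\Omega(x')-\Omega(x)=\int_x^{x'}dy\,\partial_y\Omega$ gives eq. (4). If a long-time limit does not exist, the statements hold along any sequence of windows on which the averages converge.

In model II, $|\mathbf s|\le n/2$, and eq. (5) follows directly from eq. (2).

To prove eq. (7), let $F(y)$ be the fraction of atoms to the left of $y$, and let $\mathbf M_\lessgtr=2\mathbf S_\lessgtr/N$. For a linear twist,

$$\frac{G}{\omega_0^2X_0}=\frac2\ell\int dy\,\mathbf M_<\cdot\mathbf M_>,\qquad \int dy\,F(1-F)=\frac\ell2. \tag{S8}$$

We have $|\mathbf M_<|\le F$, $|\mathbf M_>|\le1-F$, and $|\mathbf M_<+\mathbf M_>|=c$. We also have the identities

$$\mathbf M_<\cdot\mathbf M_>=\frac{c^2-|\mathbf M_<-\mathbf M_>|^2}{4}=\frac{c^2-\mathbf M_<^2-\mathbf M_>^2}{2}.$$

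Together, these give

$$\max\left\{F(1-F)-\frac{1-c^2}{2},\,-F(1-F)\right\}\le\mathbf M_<\cdot\mathbf M_>\le\min\left\{F(1-F),\,\frac{c^2}{4}\right\}. \tag{S9}$$

The lower bound is convex in $c^2$ and the upper bound is concave. Both therefore survive time averaging with $c^2\to\overline{c^2}$. Integration over $y$ bounds $\overline X/X_0$ for any cloud, and integration over $|y|\le R$ gives eq. (7).

### 4. Center of Mass Oscillation

#### a. Weak Twist

In each model, we show that the first-order response takes the form

$$X(t)=\Gamma\,\mathrm{Im}\int_0^tdt'\,\langle\xi,e^{-iLt'}\xi\rangle,$$

with $L$ self-adjoint. We then solve $Lf=\xi$ explicitly, in the manner of Dalgarno and Lewis [13]. It follows that

$$X(t)=-\Gamma\langle\xi,f\rangle+\Gamma\,\mathrm{Re}\,\langle\xi,e^{-iLt}f\rangle. \tag{S10}$$

The second term averages to zero, because $\xi=Lf$ is orthogonal to the kernel of $L$. Its magnitude is at most $|\Gamma|\,\|\xi\|\,\|f\|$.

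*Model II.* Linearizing eq. (S1) about $\mathbf u=\hat{\mathbf x}$, with $\psi=u_y+iu_z$, gives

$$\dot\psi=-iL\psi+\Omega,\qquad L=-i(v\,\partial_x-\omega_0^2x\,\partial_v)+w(x)(1-P_v).$$

Here $w=gn/\hbar$, and $P_v$ is the local velocity average. The operator $L$ is self-adjoint for the weight $f_0/N$ and commutes with $(x,v)\to(-x,-v)$. Only the odd part $\Gamma x$ of $\Omega$ therefore contributes to $X=\mathrm{Im}\langle x,\psi\rangle$, and $\xi=x$.

Let $A(x)=\gamma[F(x)-\frac12]$, so that $\partial_xA=w$. Then $Lv=i\omega_0^2x+wv$ and $LA=-iwv$. Hence

$$f=-\frac{A(x)+iv}{\omega_0^2} \tag{S11}$$

solves $Lf=x$. Because $F$ is uniformly distributed over the atoms, $\langle A^2\rangle=\gamma^2/12$. Also,

$$\langle xA\rangle=\frac\gamma2\langle x\,\mathrm{sgn}(x-x')\rangle=\frac{\gamma\ell}{4},\qquad \langle v^2\rangle=\omega_0^2\langle x^2\rangle.$$

Eq. (S10) now gives eq. (8). For a gaussian cloud, $A$ is the error function profile found hydrodynamically in ref. [8].

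*Model I.* The linearized closure is the orthogonal projection of model II onto functions $a(x)+v\,b(x)$. This subspace contains both $\xi$ and $f$, so the result is the same.

*Model III.* Let $\Psi=\phi\,|{\rightarrow\cdots\rightarrow}\rangle$, where $\phi$ is a real Slater determinant of oscillator states, normalized in the ordered sector. It is an eigenstate of $H_0=H|_{\Omega=0}$ for every $g$, with energy $E$ and definite parity. First-order perturbation theory gives the stated response with $L=(H_0-E)/\hbar$ and $\xi=2D\Psi/\sqrt N$.

By eq. (S7), $LQ\Psi=im\omega_0^2D\Psi$. The check of eq. (S5) applies directly, since $\phi$ is smooth and odd in $r$.

Let $|k\rangle$ be the spin state with the $k$th spin reversed. Then $s_k^z|{\rightarrow\cdots\rightarrow}\rangle=\frac12|k\rangle$ and $s_k^y|{\rightarrow\cdots\rightarrow}\rangle=-\frac i2|k\rangle$. Hence

$$\xi=\frac{1}{\sqrt N}\sum_kx_k\phi\,|k\rangle,\qquad 
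f=-\frac{1}{\omega_0^2\sqrt N}\sum_k\left(A_k+\frac\hbar m\partial_k\right)\phi\,|k\rangle, \tag{S12}$$

with $A_k=(g/\hbar)[k-(N+1)/2]$.

Since $\phi$ vanishes on the faces, $\int\phi\,\partial_k\phi=0$ and $\int\phi\,x_k\partial_k\phi=-\frac12$. Furthermore, $\sum_kA_kx_k=(g/2\hbar)\sum_{k<l}(x_l-x_k)$. With the virial theorem, we find

$$-\omega_0^2\langle\xi,f\rangle=\frac{\gamma\ell}{4}-\frac{\hbar}{2m},\qquad \omega_0^4\|f\|^2=\omega_0^2\langle x^2\rangle+\frac{\gamma^2}{12}\left(1-\frac1{N^2}\right).$$

This proves eq. (8). Thermal mixtures follow by including the statistical weights in the inner product.

*Weak exchange.* For $g=0$ in models I and II, the odd part of the linear solution is

$$u_y=\Gamma\left[\frac{x\sin\omega_0t}{\omega_0}-\frac{v\,(1-\cos\omega_0t)}{\omega_0^2}\right].$$

Stationarity of $\langle vA\rangle$ gives $\langle wv^2\rangle=\omega_0^2\langle xA\rangle$. To first order in $g$, the force in eq. (1) is then $-\langle w\,v\,u_y\rangle=\omega_0^2X_0(1-\cos\omega_0t)$. Solving with $X(0)=\dot X(0)=0$ yields eq. (10).

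#### b. Finite Twist

We now keep eq. (S1) in full, with $\Omega=\Gamma x$ and $\omega_0^2x^2+v^2\le\omega_0^2R^2$. Brackets denote averages with weight $f_0/N$, and primes label an independent second atom. Set

$$h=1-u_x,\qquad\eta=\langle h\rangle,\qquad b=\Gamma/\omega_0^2,\qquad\varsigma=\mathrm{sgn}(x'-x).$$

Since $|\mathbf u|=1$, we have $u_y^2+u_z^2+h^2=2h$. The charge of Sec. 2a has the components

$$q_y=\langle vu_y\rangle+\frac\gamma2\langle\varsigma\,u_zu_x'\rangle,\qquad q_z=\langle vu_z\rangle+\frac\gamma2\langle\varsigma\,u_xu_y'\rangle.$$

By the Schwarz inequality, $|q_y|$ and $|q_z|$ are each at most $V\sqrt{2\eta}$.

Exchange conserves the total spin, so $\dot\eta=\Gamma\langle xu_y\rangle$. The $y$ component of eq. (S4), with $\langle xv\rangle=0$, is

$$\dot q_y=-\omega_0^2\langle xu_y\rangle-\Gamma\langle xvh\rangle+\frac{\gamma\Gamma}{2}\langle\varsigma\,x\,u_yu_z'\rangle.$$

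The terms linear in $u_y$ cancel in the combination $\mathcal E=\eta+b\,q_y$, which vanishes at $t=0$. Using $|xv|\le\omega_0R^2/2$ and $\|u_y\|\,\|u_z\|\le\eta$, we obtain $|\dot{\mathcal E}|\le\lambda\eta$. Therefore

$$\eta\le\epsilon\sqrt{2\eta}+\lambda\int_0^t\eta\,dt'\le\epsilon^2+\frac\eta2+\lambda\int_0^t\eta\,dt'.$$

Grönwall's inequality gives

$$\eta\le2\epsilon^2e^{2\lambda t},\qquad\mathcal E\le\epsilon^2(e^{2\lambda t}-1). \tag{S13}$$

To prove eq. (11), write $q_y=\langle vu_y\rangle-\langle Au_z\rangle-\frac\gamma2\langle\varsigma\,u_zh'\rangle$. Completing the squares in $2\mathcal E$ gives

$$\|u_y+bv\|^2+\|u_z-bA\|^2=b^2\langle v^2+A^2\rangle+2\mathcal E-\langle h^2\rangle+b\gamma\langle\varsigma\,u_zh'\rangle.$$

The last two terms together are at most

$$-\eta^2+|b\gamma|\,\|u_z\|\,\eta\le\frac{b^2\gamma^2}{4}\|u_z\|^2\le2\epsilon^2\eta.$$

Since $X-X_0=\langle x(u_z-bA)\rangle$, the Schwarz inequality and eq. (S13) yield

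$$|X-X_0|^2\le B^2+2\epsilon^2\langle x^2\rangle\left[(1+2\epsilon^2)e^{2\lambda t}-1\right].$$

Eq. (11) follows from $\epsilon^2\langle x^2\rangle\le3B^2$.

To prove eq. (12), note that $c\ge|1-\eta|$, so $1-c^2\le2\eta$. Eqs. (S8) and (S9) then give

$$0\le1-\frac{G}{\omega_0^2X_0}\le\frac{4R\eta}{\ell}.$$

We insert this in $\omega_0^2\int_0^\tau X\,dt=\int_0^\tau G\,dt-q_z(\tau)$. With $|q_z|\le V\sqrt{2\eta}$ and eq. (S13), the result is eq. (12).

### 5. Model Parameters

For $n=\bar n_0e^{-x^2/\sigma_x^2}$, we have $\langle x^2\rangle=\sigma_x^2/2$, $\ell=\sqrt{2/\pi}\,\sigma_x$, and $\gamma=\sqrt\pi\,\Omega_{MF}\sigma_x$. These give eq. (9).

For the semicircular zero-temperature profile of radius $R$, we have $\langle x^2\rangle=R^2/4$ and $\ell=256R/45\pi^2$. Then $B/|X_0|\to1.0016$ at strong exchange.

For a gaussian cloud in the full bowl, $x-x'$ and $x+x'$ are independent. With $a=2|x_{os}|/\sigma_x$, eq. (5) becomes

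$$|\overline X|\le|X_0|\left[\mathrm{erf}\!\left(\frac{a}{\sqrt2}\right)+\sqrt{\frac2\pi}\,\frac{e^{-a^2/2}}{a}\right].$$

The bracket is below $1.03$ for $|x_{os}|\ge0.8\,\sigma_x$.

**Table I.** Eq. (9) evaluated with the fit parameters of ref. [2].

| Figure of ref. [2] | $\Omega_{MF}/\omega_0$ | $x_{os}/\sigma_x$ | $X_0/\sigma_x$ | $B/\lvert X_0\rvert$ |
|---|---|---|---|---|
| 3a | −2.05 | 0.8 | 0.38 | 1.23 |
| 3d | −1.14 | −3.0 | −0.90 | 1.61 |
| 4 | −4.16 | 1.15 | 1.29 | 1.08 |
| 5 | −5.08 | −0.8 | −1.22 | 1.06 |

Complete spin separation corresponds to $|X|=\sigma_x/\sqrt\pi=0.56\,\sigma_x$. The tabulated values of $|X_0|$ are comparable to or larger than this, so these runs are strongly nonlinear. A direct test of eq. (9) requires a smaller $\Omega_0$.
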